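# A short proof of the main theorem on hyperbolic Fourier series, with the sharp growth rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakan, Hedenmalm, Montes-Rodríguez, Radchenko and Viazovska constructed an explicit system biorthogonal to $1,\ e^{i\pi nx},\ e^{i\pi n/x}$. They proved that it is complete in $L^1(\mathbb R)$ and that its $n$-th members are $O(n^2/(1+x^2))$. We deduce both facts from one elementary inequality for $C^1$ functions on the real line. The proof needs no generating functions, continued fractions, tilings of the half-plane or uniqueness theorem. It also replaces $n^2$ by $|n|$, which we show is optimal.

## 1. Introduction

Let $F(s)={}_2F_1(\tfrac12,\tfrac12;1;s)$, continued analytically to $\mathbb C\setminus[1,\infty)$. For $n\ge1$, the function $\exp(\pi nF(1-s)/F(s))$ is meromorphic near $s=0$, with a pole of order $n$. Write its principal part as $S_n(1/s)$, so that $S_n$ is a polynomial with $S_n(0)=0$.

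With $s=\frac12+it$, define for $x\in\mathbb R$ and $n\ge1$

$$
H_0(x)=\frac1{2\pi^2}\int_{\mathbb R}\frac{|F(s)|^2}{F(\bar s)^2+x^2F(s)^2}\,\frac{dt}{t^2+\frac14},\tag{1}
$$

$$
H_n(x)=\frac1{4\pi^3n}\int_{\mathbb R}\frac{S_n(1/s)}{\big(F(\bar s)-ixF(s)\big)^2}\,\frac{dt}{t^2+\frac14}.\tag{2}
$$

Put $H_{-n}(x)=H_n(-x)$, and $M_n(x)=x^{-2}H_n(-1/x)$ for all $n\neq0$. Throughout,

$$
\|f\|=\sup_{x\in\mathbb R}\,(1+x^2)|f(x)|.
$$

**Theorem 1.**

**(a)** *The integrals (1) and (2) converge absolutely for every real $x$. The functions $H_0,H_n,M_n$ are smooth and integrable on $\mathbb R$. For all $m\in\mathbb Z$ and $n\ne0$,*

$$
\begin{aligned}
\int_{\mathbb R} H_0(x)e^{-i\pi mx}dx&=\int_{\mathbb R} H_0(x)e^{i\pi m/x}dx=\delta_{m0},\\
\int_{\mathbb R} H_n(x)e^{-i\pi mx}dx&=\int_{\mathbb R} M_n(x)e^{i\pi m/x}dx=\delta_{mn},\\
\int_{\mathbb R} M_n(x)e^{-i\pi mx}dx&=\int_{\mathbb R} H_n(x)e^{i\pi m/x}dx=0.
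\end{aligned}
$$

**(b)** *For all real $x$ and $n\ne0$,*

$$
0<H_0(x)\le\frac1{1+x^2},\qquad |H_n(x)|+|M_n(x)|\le\frac{8\pi|n|}{1+x^2}.
$$

**(c)** *The system $\{H_0\}\cup\{H_n,M_n\}_{n\neq0}$ is complete in $L^1(\mathbb R)$.*

**(d)** *The linear growth is sharp: $\ \pi|n|/32\le\|H_n\|=\|M_n\|\le4\pi|n|$ for $n\neq0$.*

### Previous results

The main theorem of Bakan, Hedenmalm, Montes-Rodríguez, Radchenko and Viazovska [2, Theorem 1.1] consists of (a), (c), and (b) with the larger numerators $3$ and $\pi^6n^2$. Its hard part is the growth bound. To prove it, they continue a generating function analytically across a tiling of the upper half-plane indexed by even continued fractions, and then estimate the continuation [2, §§5–7]. This follows the method of Radchenko and Viazovska [8]. They deduce completeness from the bound and the uniqueness theorem of Hedenmalm and Montes-Rodríguez [5].

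Hedenmalm and Montes-Rodríguez [6] later gave a second approach, within a general theory of expansions of distributions and harmonic functions. It extends harmonic functions to the half-plane by successive Schwarz reflections while controlling their growth. It yields $\|H_n\|=O(|n|\log^2(|n|+1))$, the best previous bound known to me. Their $A_n,B_n$ are our $H_{-n},M_{-n}$.

Radchenko and Ramos [7] obtained uniqueness results in $L^2$ classes from the Poincaré–Wirtinger inequality. They also proved a sampling inequality for subcritical lattice crosses. Its constant blows up at the critical density, which is the case considered here.

### What is new

Define the inversion and the periodization of $f$ by

$$
Jf(x)=x^{-2}f(-1/x),\qquad Pf(x)=\sum_{k\in\mathbb Z}f(x+2k).
$$

Then $J^2f=f$ and $\|Jf\|=\|f\|$. Let $\mathcal C$ be the space of complex-valued $f\in C^1(\mathbb R)$ for which $Jf$ extends to a function in $C^1(\mathbb R)$. Such an $f$ satisfies $f=O(x^{-2})$ and $f'=O(|x|^{-3})$ at infinity, so $Pf$ may be differentiated termwise. Put

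$$
G(f)=\max\big\{\|(Pf)'\|_\infty,\ \|(PJf)'\|_\infty\big\}.
$$

**Theorem 2.** *Every $f\in\mathcal C$ satisfies*

$$
\|f\|\le 2\,|Pf(1)|+8\,G(f).
$$

Part (a) of Theorem 1 identifies the periodizations of $H_n$ and $M_n$. Given these, Theorem 2 yields the growth bound in one line and completeness in a few more. It thus replaces both the continuation argument and the uniqueness theorem. Theorem 2, the bounds in (b), and the sharpness statement (d) are new, to my knowledge.

The core of the proof is Lemma 3, which uses only calculus. The equations it analyses are the transfer-operator equations for the even Gauss map from [5] and [2, §1.4]. Two ideas are borrowed from the metric theory of continued fractions. One is to sum explicitly along the orbit near a neutral fixed point, as in the jump transformation [9]. The other is to look for a contraction on derivatives, as in Wirsing's treatment of the Gauss–Kuzmin theorem [11]. No result from these works is needed.

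The proof of (a) in §3 is a condensed form of the contour argument in [2], and is given in full. Beyond standard analysis, the only quoted results are the classical facts (M1) and (M2) stated there.

## 2. The key lemma

Let $I=\{\pm3,\pm5,\pm7,\dots\}$. The only numerical input is $\zeta(3)<1.2021$.

**Lemma 3.** *Let $f\in\mathcal C$ satisfy $f(1)+f(-1)=0$. Then*

$$
\|f\|\le4\,G(f),\qquad\text{and}\qquad |f'(x)|\le\tfrac{25}{3}\,G(f)\,|x|^{-3}\quad\text{for } |x|\ge2.
$$

*Proof.* Let $h$ denote either $f$ or $Jf$. Separate the two central terms of its periodization:

$$
E_h(t):=h(1-t)+h(-1-t)=Ph(1-t)-\sum_{m\in I}h(m-t),\qquad |t|\le1.\tag{3}
$$

Let $L<\infty$ be the maximum of $|E_h'(t)|$ over $|t|\le1$ and both choices of $h$. Since $Jf(\pm1)=f(\mp1)$, we have $E_h(0)=0$ for both choices. Hence $|E_h(t)|\le L|t|$.

We bound $f$ in terms of $L$, and then use (3) to bound $L$. Replacing $f(x)$ by $f(-x)$ replaces $E_h(t)$ by $E_h(-t)$ and leaves $L$ unchanged. So an estimate in terms of $L$ proved on one side of the origin also holds on the other.

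*Step 1: recovering $h$ from $E_f$ and $E_{Jf}$.* For $0<t\le1$, the definitions of $E_h$ and $J$ give

$$
h(1-t)=E_h(t)-\frac1{(1+t)^2}\,(Jh)\Big(1-\frac t{1+t}\Big).
$$

Iterate this identity. The $j$-th iterate of $t\mapsto t/(1+t)$ is $t/(1+jt)$, and the prefactors telescope to $(1+jt)^{-2}$. The remainder tends to zero because $f$ and $Jf$ are bounded. Therefore

$$
h(1-t)=\sum_{j\ge0}\frac{(-1)^j}{(1+jt)^2}\,E_{J^jh}\Big(\frac t{1+jt}\Big).
$$

The $j$-th term has modulus at most $Lt(1+jt)^{-3}$. Its derivative has modulus at most

$$
\frac{2jtL}{(1+jt)^4}+\frac{L}{(1+jt)^4}\le\frac{2L}{(1+jt)^3}.
$$

So the series may be differentiated termwise on $(0,1]$. With $\sigma(t)=\sum_{j\ge0}(1+jt)^{-3}$, we obtain

$$
|h(1-t)|\le Lt\,\sigma(t),\qquad |h'(1-t)|\le2L\,\sigma(t).\tag{4}
$$

*Step 2: the derivative for $|x|\ge 2$.* Let $x\le-2$ and $y=-1/x\in(0,\frac12]$. By (4) with $t=1-y$,

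$$
|(Jh)'(x)|=|2y^3h(y)+y^4h'(y)|\le2L\,\sigma(1-y)\,y^3.
$$

Here $\sigma(1-y)\le\sigma(\frac12)=8(\zeta(3)-1)<\frac53$. Using the symmetry in $x$, and interchanging $h$ and $Jh$, we get

$$
|h'(x)|\le\tfrac{10}3\,L\,|x|^{-3},\qquad|x|\ge2.\tag{5}
$$

*Step 3: bounding $L$.* The function $\sum_{m\in I}|m-t|^{-3}$ is even and convex on $[-1,1]$. Its maximum is therefore its value at $t=1$, namely $(2\zeta(3)-1)/8<\frac9{50}$. Differentiate (3) and apply (5), noting that $|m-t|\ge2$. This gives

$$
L\le G(f)+\tfrac{10}3\cdot\tfrac9{50}\,L=G(f)+\tfrac35L.
$$

Thus $L\le\frac52G(f)$, and (5) gives the stated bound on $f'$.

*Step 4: the norm.* Comparison with an integral gives $\sigma(t)\le1+\frac1{2t}$. By (4) and continuity,

$$
(1+x^2)|h(x)|\le L\,(1+x^2)(\tfrac32-x)\le\tfrac32L,\qquad0\le x\le1.
$$

The last inequality holds because $x(x^2-\frac32x+1)\ge0$. By symmetry, the bound $\frac32L$ holds on $[-1,1]$. The case $h=Jf$ gives the same bound for $(1+x^2)|f(x)|$ on $|x|\ge1$. Hence $\|f\|\le\frac32L\le4G(f)$. ∎

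## 3. The periodizations of the explicit system

Write $\mathbb H$ for the upper half-plane, $q=e^{i\pi z}$, and $e_n(x)=e^{i\pi nx}$. We use the following classical facts about the modular function $\lambda$; see [1, Ch. 7], [3, Ch. VII], [4, §2.7] and [10, Chs. XXI–XXII].

**(M1)** The function $\lambda$ is holomorphic on $\mathbb H$ and omits the values $0$ and $1$. It is a power series $16q+\cdots$ in $q$, and

$$
\lambda(-1/z)=1-\lambda(z),\qquad\lambda(z\pm1)=\frac{\lambda(z)}{\lambda(z)-1}.
$$

**(M2)** The function $F$ has no zeros. The quotient $\tau(s)=iF(1-s)/F(s)$ maps $\mathbb C\setminus\big((-\infty,0]\cup[1,\infty)\big)$ conformally onto $\{z\in\mathbb H:|\operatorname{Re}z|<1,\ |2z\pm1|>1\}$, and $\lambda(\tau(s))=s$. By Legendre's relation,

$$
\tau'(s)=\frac1{i\pi s(1-s)F(s)^2}.
$$

**Proposition 4.** *The integrals (1) and (2) converge absolutely. The functions $H_0,H_n,M_n$ are smooth and belong to $\mathcal C$. Moreover $JH_0=H_0>0$, and*

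$$
PH_0=\tfrac12,\qquad PH_n=\tfrac12e_n,\qquad PM_n=0\qquad(n\ne0).\tag{6}
$$

*Proof.* The reflection $x\mapsto-x$ commutes with $P$ and $J$, so we may assume $n\ge1$.

*Change of variable.* We have $\tau(1-\bar s)=1/\overline{\tau(s)}$, and $\tau$ is injective. Hence $|\tau(s)|=1$ exactly when $\operatorname{Re}s=\frac12$. So $z=\tau(\frac12+it)$ parametrizes the upper unit semicircle $\gamma$, and

$$
\frac{dt}{t^2+\frac14}=\pi F(s)^2\,dz.
$$

Since $dz/dt>0$ at $t=0$, the semicircle runs from $-1$ to $1$. Define

$$
\Theta=\frac{\lambda'}{i\pi\lambda(1-\lambda)},\qquad\phi_n=S_n\Big(\frac1\lambda\Big),\qquad\psi_n=S_n\Big(\frac1{1-\lambda}\Big).
$$

By (M2), $F(s)^2=\Theta(z)$ and $F(\bar s)=-izF(s)$. Therefore

$$
H_0(x)=\frac1{2\pi i}\int_\gamma\frac{z\,\Theta(z)\,dz}{x^2-z^2},\quad
H_n(x)=\frac{-1}{4\pi^2n}\int_\gamma\frac{\phi_n(z)\,dz}{(x+z)^2},\quad
M_n(x)=\frac1{4\pi^2n}\int_\gamma\frac{\psi_n(z)\,dz}{(x+z)^2}.\tag{7}
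$$

The third formula follows from the second by the substitution $z\mapsto-1/z$, which reverses $\gamma$. Absolute convergence is checked next.

*Behaviour at $\pm1$.* Let $D=\{z\in\mathbb H:|\operatorname{Re}z|\le1,\ |z|\ge1\}$. Call a holomorphic $2$-periodic function on $\mathbb H$ *flat* if, for every $N$, it is $O((\operatorname{Im}z)^N)$ as $z\to\pm1$ in $D$.

Write $z=\pm1-1/w$. For $z\in D$ we have $|\operatorname{Re}w|\le\frac12$, so $\operatorname{Im}w\sim|w|\sim1/\operatorname{Im}z$ as $z\to\pm1$. By (M1), $\lambda(z)=1-1/\lambda(w)$. Hence

$$
\frac1{\lambda(z)}=\frac{\lambda(w)}{\lambda(w)-1},\qquad\frac1{1-\lambda(z)}=\lambda(w),\qquad i\pi\Theta(z)=\frac{w^2\lambda'(w)}{\lambda(w)-1}.
$$

All three are $O(|w|^2e^{-\pi\operatorname{Im}w})$. Since $S_n(0)=0$, the functions $\Theta,\phi_n,\psi_n$ are flat.

For real $x$ we have $|x\pm z|\ge\operatorname{Im}z$. So the integrals (7), and hence (1) and (2), converge absolutely, and (7) may be differentiated in $x$ any number of times. In particular $H_n,M_n\in\mathcal C$.

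*Properties of $H_0$.* Put $\omega=F(\bar s)/F(s)=-iz$. Then $|\omega|=1$ and $\operatorname{Re}\omega>0$, and (1) reads

$$
H_0(x)=\frac1{2\pi^2}\int_{\mathbb R}\frac1{\omega+x^2\bar\omega}\,\frac{dt}{t^2+\frac14}.
$$

Applying $J$, taking the complex conjugate, and replacing $t$ by $-t$ each interchange $\omega$ and $\bar\omega$. Thus $JH_0=\overline{H_0}=H_0$, and in particular $H_0\in\mathcal C$. The integrand has positive real part, so $H_0>0$.

*Periodization.* For a flat function $\Phi$, apply Cauchy's theorem on $D\cap\{\operatorname{Im}z\le2\}$. The vertical sides cancel, so

$$
\int_\gamma\Phi\,dz=\int_{-1+2i}^{1+2i}\Phi\,dz=2\cdot(\text{constant term of the $q$-expansion of }\Phi).\tag{8}
$$

The partial fraction expansions of $1/\sin^2$ and $\cot$ give, for real $x$ and $z\in\mathbb H$,

$$
\sum_{k\in\mathbb Z}\frac1{(x+2k+z)^2}=-\pi^2\sum_{m\ge1}m\,e_m(x)\,q^m,\qquad
\sum_{k\in\mathbb Z}\frac z{(x+2k)^2-z^2}=\frac{i\pi}2+O(q).
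$$

For bounded $z$, the sums of the absolute values of the terms on the left are $O((\operatorname{Im}z)^{-2})$. So we may periodize (7) under the integral sign, and the resulting integrands are flat.

For $z=\tau(s)$ we have $\exp(\pi nF(1-s)/F(s))=q^{-n}$. The definition of $S_n$ and (M1) therefore give, as $q\to0$,

$$
\Theta=1+O(q),\qquad\phi_n=q^{-n}+O(1),\qquad\psi_n=O(1).
$$

The three periodized integrands thus have constant terms $i\pi/2$, $-\pi^2ne_n(x)$ and $0$. Now (8) gives (6). ∎

## 4. Proofs of the theorems

Since $H_0>0$ and $PH_0=\frac12$, we have $H_0\le\frac12$. Also $x^2H_0(x)=H_0(-1/x)\le\frac12$. Adding these gives

$$
\|H_0\|\le1.\tag{9}
$$

**Proof of Theorem 2.** As $H_0>0$, we can choose $c\in\mathbb C$ so that $g=f-cH_0$ satisfies $g(1)+g(-1)=0$. The function $PH_0=PJH_0$ is constant, so $G(g)=G(f)$. Lemma 3 gives $\|g\|\le4G(f)$. Furthermore,

$$
\Big|Pf(1)-\frac c2\Big|=|Pg(1)|=\Big|\sum_{m\in I}g(m)\Big|\le\|g\|\sum_{m\in I}\frac1{m^2-1}=\frac{\|g\|}2.
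$$

By (9),

$$
\|f\|\le|c|+\|g\|\le2|Pf(1)|+2\|g\|\le2|Pf(1)|+8G(f).\qquad∎
$$

**Proof of Theorem 1(a).** For $f\in L^1(\mathbb R)$ and $m\in\mathbb Z$,

$$
\int_{\mathbb R}f(x)e^{-i\pi mx}dx=\int_{-1}^1(Pf)\,e_{-m}\,dx,\qquad
\int_{\mathbb R}f(x)e^{i\pi m/x}dx=\int_{-1}^1(PJf)\,e_{-m}\,dx.\tag{10}
$$

So (a) follows from Proposition 4. ∎

**Proof of Theorem 1(b).** The bound for $H_0$ is (9). By (6), $PM_n=0$ and $G(M_n)=\pi|n|/2$. Theorem 2 gives $\|H_n\|=\|M_n\|\le4\pi|n|$. ∎

**Proof of Theorem 1(c).** Let $\varphi$ be a Schwartz function, and put

$$
a_n=\int_{\mathbb R}\varphi(x)e^{-i\pi nx}dx,\qquad b_n=\int_{\mathbb R}\varphi(x)e^{i\pi n/x}dx.
$$

Note that $a_0=b_0$. Both $\varphi$ and $J\varphi$ are smooth, and they and all their derivatives are $O(x^{-2})$. Hence $P\varphi$ and $PJ\varphi$ are smooth periodic functions. By (10), their Fourier series are $\frac12\sum a_ne_n$ and $\frac12\sum b_ne_n$. Let

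$$
r_N=\varphi-a_0H_0-\sum_{0<|n|\le N}(a_nH_n+b_nM_n)\in\mathcal C.
$$

By (6),

$$
Pr_N=\tfrac12\sum_{|n|>N}a_ne_n,\qquad PJr_N=\tfrac12\sum_{|n|>N}b_ne_n.
$$

Both tend to zero in $C^1$. By Theorem 2, $\|r_N\|\to0$, and so $\|r_N\|_{L^1}\le\pi\|r_N\|\to0$. Schwartz functions are dense in $L^1(\mathbb R)$, so the system is complete. ∎

This finishes the proof of [2, Theorem 1.1]. It remains to prove the additional sharpness statement.

**Proof of Theorem 1(d).** The upper bound was obtained in the proof of (b). Let $f=H_n-M_n$, so that $Jf=-f$. Evaluating this identity and its derivative at $x=1$ gives

$$
f(1)+f(-1)=0,\qquad f'(1)+f'(-1)=-2f(1).
$$

By (6), $G(f)=|(Pf)'(1)|=\pi|n|/2$. Also $\sum_{m\in I}|m|^{-3}=\frac74\zeta(3)-2<\frac{21}{200}$. The derivative bound in Lemma 3 now gives

$$
G(f)=\Big|-2f(1)+\sum_{m\in I}f'(m)\Big|\le2|f(1)|+\tfrac78\,G(f).
$$

Therefore

$$
\|H_n\|\ge|H_n(1)-H_n(-1)|=|f(1)|\ge\frac{G(f)}{16}=\frac{\pi|n|}{32}.\qquad∎
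$$

The expansion theorem [2, Corollary 1.2] also follows at once.

**Corollary 5.** *If $u\in L^1(\mathbb R,(1+x^2)^{-1}dx)$, then, as tempered distributions,*

$$
u(x)=\sum_{n\in\mathbb Z}e^{i\pi nx}\int_{\mathbb R}u\,H_{-n}\,dt+\sum_{n\ne0}e^{-i\pi n/x}\int_{\mathbb R}u\,M_{-n}\,dt.
$$

*Proof.* Pair the partial sum over $|n|\le N$ with a Schwartz function $\varphi$. The result is $\int u\,(\varphi-r_N)\,dx$, with $r_N$ as in the proof of (c). This tends to $\int u\varphi\,dx$ because $\|r_N\|\to0$. ∎
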